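\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\eps{\varepsilon}
\newcommand\DD{\mathrm{D}}
\newcommand\HH{\mathrm{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\sE{\mathscr{E}}
\newcommand\sO{\mathscr{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\tU{\mathbf{U}}
\newcommand\tV{\mathbf{V}}
\newcommand\tX{\mathbf{X}}
\newcommand\dAlg{d\mathrm{Alg}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\St{\mathrm{St}}
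\newcommand\Geom{\mathrm{Geom}}
\newcommand\Map{\mathrm{Map}}
\newcommand\RHom{\mathbf{R}\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\End{\mathrm{End}}
\newcommand\Aut{\mathrm{Aut}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand\Lim{\varprojlim}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's representability theorems for derived moduli of geometric stacks, of augmented geometric stacks and of quasi-coherent complexes. The deformation theory of stacks comes from one gluing statement, proved by lifting an isomorphism to a smooth affine chart. The argument uses no hypergroupoid presentations, strict models or pushouts of stacks, and it needs no flatness or quasi-compactness hypotheses.
\end{abstract}

\title{Derived moduli by gluing along a derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

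A moduli problem for schemes or sheaves has a natural extension to derived rings. A family over a derived ring $A$ is a derived stack, or a complex, whose restriction to $\pi_0A$ is a family of the original kind. Pridham \cite[Theorems 3.32, 3.35 and 4.12]{dmsch} gave conditions on the original problem and on certain $\Ext$ groups under which this extension is a geometric derived $n$-stack. His proof verifies the hypotheses of a form of Lurie's Representability Theorem. The work lies in showing that the moduli functor $F$ satisfies the derived Schlessinger condition
\[
F(A\by_BC)\simeq F(A)\by_{F(B)}F(C)
\]
for square-zero extensions $A\to B$, and in computing its tangent cohomology.

In \cite{dmsch}, both steps rely on the presentation of higher stacks by hypergroupoids of affine schemes. That presentation is the main theorem of \cite{stacks2}, whose deformation theory is also used. The hypergroupoids are deformed level by level as cofibrant algebras, and a theory of functors valued in simplicial categories converts the resulting strict statements into homotopy-invariant ones.

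There is another established route to the Schlessinger condition, which is to construct pushouts of stacks and study base change for them. Lurie does this for spectral Deligne--Mumford stacks (\cite[Theorems 6.1 and 9.1]{dag9}, \cite[\S 16.3]{sag}), and Kurama \cite{kurama} has recently done so for scalloped derived Artin $1$-stacks. For underived algebraic stacks see \cite[Appendix A]{hall} and \cite[Theorem 1.8]{ahhr}, and for related deformation theory of higher stacks in derived differential topology see \cite[Chapter 6]{nuiten}.

Our aim is to prove Pridham's three theorems with neither hypergroupoids nor pushouts. A square-zero extension of $B$ by $I$ is a fibre product
\[
A=B\by_{d,\,B\oplus I[1],\,s}B,
\]
where $d$ is a derivation and $s$ is the zero derivation. We glue over this square only. In it, the two stacks to be glued are the same stack $X$ over $B$, and the gluing datum is an isomorphism $s^*X\simeq d^*X$. Thus there are no atlases to be matched up or deformed: by the infinitesimal lifting property, the isomorphism lifts to \emph{every} smooth affine chart of $X$. Passing to the \v Cech nerve then reduces gluing for geometric stacks to gluing for rings. The case $d=s$ computes the tangent spaces, and the Schlessinger condition for arbitrary $C\to B$ follows formally.

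The main results are Theorem \ref{stackthm}, which contains \cite[Theorems 3.32 and 3.35]{dmsch}, and Theorem \ref{sheafthm}, which contains \cite[Theorem 4.12]{dmsch}. We quote the same general representability theorem as \cite{dmsch} does, together with the basic properties of geometric stacks listed in \S\ref{background}. Everything we need about deformations of stacks and of complexes is proved here, and no result of \cite{dmsch} or \cite{stacks2} is used.

Several of the ingredients are familiar. Proposition \ref{milnor} is a case of Milnor patching \cite[\S 2]{milnor}, and its proof specialises Lurie's (\cite[\S 7]{dag9}, \cite[\S 16.2]{sag}). Computing deformations by delooping automorphisms is standard, as in \cite[\S 19.4]{sag}, and so is induction on the \v Cech nerve of an atlas, as in \cite{hag2}. The Mittag-Leffler argument in Theorem \ref{sheafthm} follows Pridham's. The simplification lies in the reduction to a single square and the resulting proof of Theorem \ref{glue}.

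Section \ref{sqsn} sets up square-zero extensions and glues modules and algebras. Section \ref{repsn} states the representability theorem and adapts it to functors with this gluing property. Sections \ref{stacksn} and \ref{sheafsn} treat stacks and complexes respectively.

\tableofcontents

\section{Square-zero extensions}\label{sqsn}

Fix a simplicial commutative ring $R$, or in characteristic $0$ a non-negatively graded commutative chain algebra. A \emph{ring} will mean an object of the $\infty$-category $\dAlg_R$ of $R$-algebras. All limits, colimits and tensor products are derived, and a subscript denotes base change. We write $\Mod(A)$ for the stable $\infty$-category of $A$-modules and $[1]$ for suspension. A module is $k$-connective if $\pi_i$ vanishes for $i<k$, and connective if it is $0$-connective. Questions of size are handled with universes, as in \cite{hag2}.

\subsection{The square of a derivation}

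\begin{definition}\label{sqdef}
Let $B$ be a ring and $I$ a connective $B$-module. Put $B':=B\oplus I[1]$, with projection $\eps\colon B'\to B$ and zero section $s\colon B\to B'$. A \emph{square-zero extension} of $B$ by $I$ is a map $A\to B$ obtained from a second section $d$ of $\eps$ by forming the cartesian square
\begin{equation}\label{square}
\begin{CD}
A @>>> B\\
@VVV @VV{s}V\\
B @>{d}>> B'.
\end{CD}
\end{equation}
Composition with $\eps$ identifies the two maps $A\to B$, so this is a square of $A$-algebras over $B$.
\end{definition}

The fibre of $A\to B$ is $I$, on which $A$ acts through $B$. Hence $\pi_0A\to\pi_0B$ is surjective with square-zero kernel. The choice $d=s$ gives $A=B\oplus I$, so in particular $\eps$ is itself a square-zero extension.

Squares of the form \eqref{square} are stable under two operations. Given $A\to S$, applying $S\ten_A-$ exhibits $S$ as a square-zero extension of $S_B$ by $S_B\ten_BI$. Given $C\to B$, applying $-\by_BC$ exhibits $A\by_BC$ as a square-zero extension of $C$ by $I$.

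\begin{remark}\label{strict}
A surjection $A\to B$ of simplicial or chain algebras whose kernel $I$ satisfies $I^2=0$ is a square-zero extension in this sense \cite[Lemma 1.4]{drep}. Indeed, embed $I$ in an acyclic $B$-module $N$. Then $\tilde B:=A\oplus_IN$ is equivalent to $B$, it surjects onto $B\oplus N/I\simeq B'$, and $A=\tilde B\by_{B\oplus N/I}B$. The steps in the Postnikov tower of a ring are also square-zero extensions \cite[Lemma 2.2.1.1]{hag2}.
\end{remark}

\begin{definition}
A functor from rings to spaces or to $\infty$-categories is \emph{inf-cartesian} if it sends every square \eqref{square} to a cartesian square.
\end{definition}

\subsection{Background on geometric stacks}\label{background}

A \emph{stack} is an \'etale hypersheaf of spaces on rings, and $\St(A)$ is the $\infty$-category of stacks over $\Spec A$. We write $\Geom_m(A)\subset\St(A)$ for the full subcategory of $m$-geometric derived Artin stacks in the sense of \cite{hag2}, so $\Geom_{-1}(A)$ consists of the affines. The objects of $\Geom(A):=\bigcup_m\Geom_m(A)$ will be called \emph{geometric}; in \cite{dmsch} they are called $\infty$-geometric. They are closed under finite limits, and a disjoint union of $m$-geometric stacks is geometric.

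A ring map $A\to S$ is flat if $S\ten_AN$ is discrete for every discrete $A$-module $N$. It is smooth if, in addition, $\pi_0A\to\pi_0S$ is smooth. For morphisms of geometric stacks, both properties are tested on smooth affine charts.

We use the following standard facts.

\begin{enumerate}
\item[(G1)] Colimits of stacks commute with base change, groupoid objects are effective, and every stack is a colimit of affines. The functors $\St$ and $\Mod$ are \'etale hypersheaves. Being $m$-geometric, flat or $k$-connective is \'etale local on the base. (See \cite[\S 6.1]{htt} and \cite[\S\S 1.3.2, 1.3.3, 2.2.2]{hag2}.)

\item[(G2)] Let $m\ge0$. An $m$-geometric stack $X$ has a jointly surjective family of smooth maps $U_a\to X$ from affines, and the stacks $U_{a_0}\by_X\dots\by_XU_{a_k}$ are $(m-1)$-geometric. Conversely, a stack $X$ is $m$-geometric if it has a jointly surjective family of maps $U_a\to X$ from affines with each $U_a\by_XU_b$ being $(m-1)$-geometric and smooth over $U_b$. (See \cite[\S\S 1.3.3, 1.3.4]{hag2}.)

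\item[(G3)] The functor of points of a geometric stack is inf-cartesian. A morphism $X\to Y$ of geometric stacks has a cotangent complex $\bL^{X/Y}$, compatible with base change. For $u\colon\Spec S\to X$ and a connective $S$-module $N$, the space of $Y$-morphisms $\Spec(S\oplus N)\to X$ extending $u$ is $\Map_S(u^*\bL^{X/Y},N)$. (See \cite[\S\S 1.4.1, 1.4.2 and Corollary 2.2.3.3]{hag2}.)

\item[(G4)] If $W\to X$ is a smooth morphism of geometric stacks and $N$ is a connective $S$-module, then $W(S\oplus N)\to W(S)\by_{X(S)}X(S\oplus N)$ is surjective on $\pi_0$. (See \cite[\S\S 1.4.2, 2.2.5]{hag2}.)
\end{enumerate}

\subsection{Modules and algebras}

\begin{lemma}\label{nak}
Let $A\to B$ be a square-zero extension.
\begin{enumerate}
\item An $A$-module $M$ is $k$-connective if $M_B$ is. In particular, $M_B=0$ implies $M=0$.
\item A morphism of geometric stacks over $A$ is flat (resp.\ smooth) if its base change to $B$ is.
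\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the exact triangle $I\ten_BM_B\to M\to M_B$.

For the second, pass to affine charts and replace $A$ with the ring of the target. We then have a map $A\to S$ with $S_B$ flat over $B$. Put $J:=\ker(\pi_0A\to\pi_0B)$. A discrete $A$-module $N$ is an extension of the discrete $B$-modules $N/JN$ and $JN$, so $S\ten_AN$ is discrete. Thus $S$ is flat.

If $S_B$ is smooth, then $\pi_0S$ is a flat $\pi_0A$-algebra whose reduction modulo $J$ is smooth. Lift a finite set of generators of the reduction; the lifts generate $\pi_0S$ because $J^2=0$. By flatness, their ideal of relations reduces to the ideal of relations modulo $J$, so it is finitely generated for the same reason. Hence $\pi_0S$ is flat and finitely presented with smooth fibres, so is smooth.
\end{proof}

\begin{proposition}\label{milnor}
The functors sending $A$ to the $\infty$-category $\Mod_{\ge k}(A)$ of $k$-connective modules and to the $\infty$-category $\dAlg_A$ are inf-cartesian.
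\end{proposition}

\begin{proof}
An object of $\Mod(B)\by_{\Mod(B')}\Mod(B)$ is a triple $\mathbf M=(M_1,M',M_2)$ with equivalences $d^*M_1\simeq M'\simeq s^*M_2$. Applying $\eps^*$ shows that $M_1\simeq M_2$. The base change functor from $\Mod(A)$ to triples has the right adjoint $\Psi\mathbf M:=M_1\by_{M'}M_2$. Since $M'\simeq M_2\oplus(I\ten_BM_2)[1]$, there is an exact triangle
\[
I\ten_BM_2\to\Psi\mathbf M\to M_1.
\]
In particular, $\Psi$ preserves $k$-connectivity.

Tensoring \eqref{square} with an $A$-module shows that the unit of the adjunction is an equivalence. Therefore $\Psi$ kills the cone $\mathbf K$ of the counit at $\mathbf M$, and the triangle gives
\[
K_2\simeq K_1\simeq(I\ten_BK_2)[1].
\]
If $K_2$ is $j$-connective, it is thus $(j+1)$-connective. When $\mathbf M$ is $k$-connective so is $\mathbf K$, and we conclude that $\mathbf K=0$. This proves the statement for modules.

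For algebras the right adjoint is given by the same formula. The unit and counit are equivalences because they are so on the underlying connective modules.
\end{proof}

\section{Derived moduli from inf-cartesian functors}\label{repsn}

From now on, $R$ is a derived G-ring with a dualising module \cite[Definition 3.6.1]{lurie}, as in \cite{dmsch}. A \emph{finitely generated} ring will mean a discrete finitely generated $\pi_0R$-algebra.

\subsection{The representability theorem}

\begin{definition}
Let $F$ be a functor from rings to spaces, and write $\pi^0F$ for its restriction to discrete rings. For $x\in F(A)$ and a connective $A$-module $N$, let $T_x(F,N)$ be the fibre of $F(A\oplus N)\to F(A)$ over $x$.

Call $F$ \emph{homogeneous} if $F(A\by_BC)\to F(A)\by_{F(B)}F(C)$ is an equivalence for every square-zero extension $A\to B$ and every map $C\to B$. In that case $T_x(F,N)\simeq\Omega T_x(F,N[1])$, and we put
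\[
\DD^{k-i}_x(F,N):=\pi_iT_x(F,N[k]).
\]
\end{definition}

The moduli functors of \cite{dmsch} are defined on the category $d\cN^\flat_R$ of simplicial or chain $R$-algebras $A$ whose normalised complex is bounded and for which $A\to\pi_0A$ has nilpotent kernel. As there, we say that $F$ is \emph{represented by a geometric derived $n$-stack} if it agrees on $d\cN^\flat_R$ with a geometric stack which is almost of finite presentation over $R$ and has $n$-truncated values on discrete rings.

\begin{theorem}[Lurie, Pridham]\label{rep}
A homogeneous functor $F$ is represented by a geometric derived $n$-stack if it has the following properties.
\begin{enumerate}
\item[(a)] $\pi^0F$ is an $n$-truncated \'etale hypersheaf preserving filtered colimits.
\item[(b)] For $A$ finitely generated, $x\in F(A)$ and $i>0$, the functor $\DD^i_x(F,-)$ preserves filtered colimits of discrete $A$-modules.
\item[(c)] For $A$ a finitely generated domain and $x\in F(A)$, each $\DD^i_x(F,A)$ is a finite $A$-module.
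\item[(d)] For $A,x$ as in \emph{(c)} and $A\to A'$ \'etale, each map $\DD^i_x(F,A)\ten_AA'\to\DD^i_{x_{A'}}(F,A')$ is bijective.
\item[(e)] $F(A)\simeq\Lim_rF(A/\m^r)$ for every discrete complete Noetherian local ring $(A,\m)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.17]{drep}, a variant of \cite[Theorem 7.5.1]{lurie}, applied to the restriction of $F$ to $d\cN^\flat_R$. That restriction is automatically homotopy-preserving, and it is homotopy-homogeneous in the sense of \cite{drep} by Remark \ref{strict}.

\subsection{Tangent spaces and homogeneity}

Write $\cW\cC$ for the maximal $\infty$-groupoid in an $\infty$-category $\cC$, regarded as a space. The functor $\cW$ preserves limits.

\begin{proposition}\label{formal}
Let $\cC$ be an inf-cartesian functor from rings to $\infty$-categories, and put $F:=\cW\cC$.
\begin{enumerate}
\item For a square-zero extension $A\to B$, the functor $\cC(A)\to\cC(B)$ reflects equivalences.
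\item For $x\in F(A)$, the space $T_x(F,N)$ is naturally the fibre of $\End(x_{A\oplus N[1]})\to\End(x)$ over the identity.
\item Suppose that $T_y(F,N)\to T_{y_B}(F,N)$ is an equivalence for all maps $C\to B$, all $y\in F(C)$ and all connective $B$-modules $N$. Then $F$ is homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
Both projections from $\cC(A)\simeq\cC(B)\by_{\cC(B')}\cC(B)$ to $\cC(B)$ are the base change functor, which gives (1).

The square \eqref{square} with $d=s$ gives $T_x(F,N)\simeq\Omega T_x(F,N[1])$. This loop space is the fibre of $\Aut(x_{A\oplus N[1]})\to\Aut(x)$ over the identity. By (1) we may replace $\Aut$ with $\End$, which gives (2).

For (3), fix $C\to B$ and a square \eqref{square}. For rings $D$ over $B$, consider the natural map
\[
F(D\by_BC)\to F(D)\by_{F(B)}F(C).
\]
It is an equivalence for $D=B$. It is also one for $D=B'$, since its fibres over $F(C)$ are the maps in the hypothesis with $N=I[1]$. Both sides send \eqref{square} to a cartesian square, so it is an equivalence for $D=A$.
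\end{proof}

\subsection{Open subfunctors}

\begin{definition}\label{opendef}
A subfunctor $\cM\subset\pi^0F$ is \emph{open} if each $\cM(A)$ is a union of components of $F(A)$ and if, for every surjection $A\to B$ of discrete rings with square-zero kernel, $\cM(A)$ is the preimage of $\cM(B)$. It is \emph{local} if a point of $F(A)$ belongs to $\cM$ whenever its restrictions to an \'etale cover of $A$ do. For any ring $A$, put
\[
\tilde\cM(A):=F(A)\by_{F(\pi_0A)}\cM(\pi_0A).
\]
\end{definition}

\begin{proposition}\label{crit}
Let $F$ be homogeneous, with $\pi^0F$ an \'etale hypersheaf. Let $\cM\subset\pi^0F$ be open, local and $n$-truncated. Suppose that $\cM$ preserves filtered colimits and satisfies condition \emph{(e)} of Theorem \ref{rep}, and that conditions \emph{(b)} and \emph{(c)} hold for $F$ at the points of $\cM$. Then $\tilde\cM$ is represented by a geometric derived $n$-stack.
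\end{proposition}

\begin{proof}
For a square-zero extension $A\to B$, openness gives $\tilde\cM(A)=F(A)\by_{F(B)}\tilde\cM(B)$. Applying this also to $A\by_BC\to C$ shows that $\tilde\cM$ is homogeneous. Applying it to $A\oplus N\to A$ shows that $\tilde\cM$ has the same tangent spaces as $F$.

For an \'etale hypercover $A\to B^\bullet$ of a discrete ring, $\Lim\cM(B^\bullet)$ consists of the points of $\Lim F(B^\bullet)\simeq F(A)$ whose restriction to $B^0$ lies in $\cM$. By locality this is $\cM(A)$. The same reasoning applies to finite products of rings, so $\cM$ is a hypersheaf.

Only (d) remains. For $i\le0$ and $N$ discrete, $\DD^i_x(F,N)$ is $\pi_{-i}$ of the fibre of $\cM(A\oplus N)\to\cM(A)$, so it preserves filtered colimits in $N$. By (b) the same holds for $i>0$. A flat $A$-module $N$ is a filtered colimit of finite free modules, so $\DD^i_x(F,A)\ten_AN\cong\DD^i_x(F,N)$ for all $i$. Now take $N=A'$, and note that $\DD^i_x(F,A')\cong\DD^i_{x_{A'}}(F,A')$ by homogeneity.
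\end{proof}

\section{Derived moduli of stacks}\label{stacksn}

\subsection{Gluing}

\begin{theorem}\label{glue}
For each $m\ge-1$, the functor $\Geom_m$ is inf-cartesian. Hence so is $\Geom$.
\end{theorem}

\begin{proof}
Fix a square \eqref{square}, and consider the base change functor
\[
\Phi\colon\St(A)\to\cT:=\St(B)\by_{\St(B')}\St(B).
\]
Objects of $\cT$ are triples $\tX=(X_1,X',X_2)$ with equivalences $d^*X_1\simeq X'\simeq s^*X_2$. By (G1), colimits and finite limits in $\cT$ are formed componentwise, and $\Phi$ preserves them.

\smallskip
\emph{Step 1: $\Phi$ is fully faithful on geometric stacks.}
We claim that $\Map(W,X)\simeq\Map(\Phi W,\Phi X)$ for $X$ geometric and any $W\in\St(A)$. Both sides turn colimits in $W$ into limits, so we may take $W=\Spec S$. In terms of points over $A$, the map is then
\[
X(S)\to X(S_B)\by_{X(S_{B'})}X(S_B),
\]
which is an equivalence by (G3).

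\smallskip
\emph{Step 2: charts extend to triples.}
Let $\tX$ have geometric components. Applying $\eps^*$ identifies both $X_1$ and $X_2$ with $\bar X:=\eps^*X'$. Take any smooth map $U=\Spec S\to\bar X$. Then $d^*U$ and $s^*U$ are affines which are smooth over $X'$, and each pulls back to $U$ along $\bar X\to X'$. This gives a commutative square
\[
\begin{CD}
U @>>> d^*U\\
@VVV @VVV\\
s^*U @>>> X'.
\end{CD}
\]
Here $s^*U=\Spec(S\oplus(S\ten_BI)[1])$ and the right-hand map is smooth, so (G4) provides a diagonal filler $\theta\colon s^*U\to d^*U$. Since $\theta$ is a map under $U$, its base change $\eps^*\theta$ is the identity of $U$. Lemma \ref{nak}(1), applied to $\eps$ and the cone of the corresponding ring map, shows that $\theta$ is an equivalence. Thus $\theta$ defines a triple of affines $\tU=(U,d^*U,U)$, with a componentwise smooth map $\tU\to\tX$.

\smallskip
\emph{Step 3: essential surjectivity.}
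We use induction on $m$, the case $m=-1$ being Proposition \ref{milnor}. Let $m\ge0$, and let $\tX$ have $m$-geometric components. Applying Step 2 to an atlas of $\bar X$ gives a componentwise surjection $\coprod_a\tU_a\to\tX$. Its \v Cech nerve $\tV_\bullet$ has colimit $\tX$.

By (G2) and the inductive hypothesis,
\[
\tU_{a_0}\by_{\tX}\dots\by_{\tX}\tU_{a_k}\simeq\Phi(V_{a_0\dots a_k})
\]
for some $V_{a_0\dots a_k}\in\Geom_{m-1}(A)$, with each $V_a$ affine. Put $V_k:=\coprod V_{a_0\dots a_k}$. By Step 1, these form a simplicial stack $V_\bullet$ with $\Phi V_\bullet\simeq\tV_\bullet$. It is a groupoid object, because $\Phi$ preserves fibre products and reflects equivalences between geometric stacks.

Let $X$ be the colimit of $V_\bullet$, so that $\Phi X\simeq\tX$. The affines $V_a$ cover $X$, and $V_a\by_XV_b\simeq V_{ab}$ since groupoid objects are effective. This stack is $(m-1)$-geometric, and it is smooth over $V_b$ by Lemma \ref{nak}(2). Hence $X$ is $m$-geometric by (G2).
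\end{proof}

\subsection{Moduli}

Fix a morphism $Z\to Y$ of geometric stacks over $R$.

\begin{definition}
Let $\Geom^Z_Y(A)$ be the $\infty$-category of factorisations
\[
x=(Z_A\xrightarrow{\,i\,}X\to Y_A)
\]
of $Z_A\to Y_A$ in $\Geom(A)$. For such an $x$ and an $A$-module $N$, write $\bL:=\bL^{X/Y_A}$ and
\[
E_x(N):=\fib\bigl(\RHom_X(\bL,\sO_X\ten_AN)\to\RHom_{Z_A}(i^*\bL,\sO_{Z_A}\ten_AN)\bigr).
\]
\end{definition}

By adjunction,
\begin{equation}\label{ext}
\HH^jE_x(N)=\Ext^j_X\bigl(\bL,\ \fib(\sO_X\ten_AN\to\mathbf Ri_*(\sO_{Z_A}\ten_AN))\bigr).
\end{equation}
When $Z=\emptyset$, the objects are just geometric stacks over $Y_A$, and these groups are $\Ext^j_X(\bL,\sO_X\ten_AN)$.

\begin{proposition}\label{stackdef}
The functor $F:=\cW\Geom^Z_Y$ is a homogeneous \'etale hypersheaf, with $\DD^j_x(F,N)\cong\HH^{j+1}E_x(N)$.
\end{proposition}

\begin{proof}
The functor $\Geom$ is inf-cartesian by Theorem \ref{glue}. It is a hypersheaf by (G1), as every \'etale cover of an affine has a finite subcover. Forming over- and undercategories commutes with limits, so $\Geom^Z_Y$ has both properties too.

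We compute $T_x(F,N)$ by Proposition \ref{formal}(2). Write $A':=A\oplus N[1]$. An endomorphism of $X_{A'}$ over $Y_{A'}$ reducing to the identity is the same as a $Y_A$-morphism $X_{A'}\to X$ extending the identity of $X$. Writing $X$ as a colimit of affines and applying (G3), we see that these form the space
\[
\Map_X(\bL,\sO_X\ten_AN[1]).
\]
In the same way, the $Y_A$-morphisms $Z_{A'}\to X$ extending $i$ form the space
\[
\Map_{Z_A}(i^*\bL,\sO_{Z_A}\ten_AN[1]),
\]
in which $i_{A'}$ corresponds to $0$. The endomorphisms under $Z_{A'}$ are the fibre over $0$ of the restriction map from the first space to the second. Hence
\[
T_x(F,N)\simeq\Omega^\infty(E_x(N)[1]),
\]
naturally in $(A,x,N)$, and the formula for $\DD^j_x$ follows.

Finally, take a map $A\to B$ and a $B$-module $N$. For any $u\colon\Spec S\to X$ we have the adjunction equivalence
\[
\RHom_S(u^*\bL,S\ten_AN)\simeq\RHom_{S_B}((u^*\bL)_B,S_B\ten_BN).
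\]
Take limits over the affines mapping to $X$ and to $Z_A$. Since $\bL$ is compatible with base change, this gives $E_x(N)\simeq E_{x_B}(N)$. Thus $F$ is homogeneous by Proposition \ref{formal}(3).
\end{proof}

\begin{theorem}\label{stackthm}
Let $\cM\subset\pi^0\cW\Geom^Z_Y$ be an open $n$-truncated subfunctor with the following properties.
\begin{enumerate}
\item[(0)] $\cM$ is local for the \'etale topology.
\item[(1)] For $A$ finitely generated, $x\in\cM(A)$ and $j>1$, the functor $\HH^jE_x$ preserves filtered colimits of discrete $A$-modules.
\item[(2)] For $A$ a finitely generated domain and $x\in\cM(A)$, each $\HH^jE_x(A)$ is a finite $A$-module.
\item[(3)] $\cM(A)\simeq\Lim_r\cM(A/\m^r)$ for every discrete complete Noetherian local ring $(A,\m)$.
\item[(4)] $\pi_0\cM$ preserves filtered colimits.
\item[(5)] For $A$ discrete, $x\in\cM(A)$ and $j\ge0$, the functor $B\mapsto\pi_j\Aut(x_B)$ preserves filtered colimits of discrete $A$-algebras.
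\end{enumerate}
Then $\tilde\cM$ is represented by a geometric derived $n$-stack.
\end{theorem}

\begin{proof}
Since $\pi_j\Aut(x_B)=\pi_{j+1}(\cM(B),x_B)$, conditions (4) and (5) say that $\cM$ preserves filtered colimits. By Proposition \ref{stackdef}, conditions (1), (2) and (3) are conditions (b), (c) and (e) of Theorem \ref{rep}. Proposition \ref{crit} therefore applies.
\end{proof}

\begin{remark}
We explain how this gives the statements in \cite{dmsch}. There $Y$ and $Z$ are flat over $R$, and $\cM$ is open and local in the functor of factorisations for which $X$ is an underived geometric stack flat over $A$. Over a discrete ring, flat underived geometric stacks are the same as flat derived ones \cite[\S 2.2.4]{hag2}. Flatness is an open condition by Lemma \ref{nak}(2) and a local one by (G1). So such an $\cM$ is open and local in $\pi^0\cW\Geom^Z_Y$.

Theorem \ref{stackthm} is then \cite[Theorem 3.35]{dmsch}. The groups \eqref{ext} are written there with coefficients $(\sO_X\to\mathbf Ri_*\sO_{Z_A})\ten_AN$. We read the tensor product as taken before the direct image, since that is how the groups arise, by adjunction, in the proof given there.

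The case $Z=\emptyset$ is \cite[Theorem 3.32]{dmsch}, where the stacks parametrised by $\tilde\cM$ are described through their hypergroupoid models.
\end{remark}

\section{Derived moduli of quasi-coherent complexes}\label{sheafsn}

Fix a geometric stack $Y$ over $R$.

\begin{definition}
Let
\[
\cQ_Y(A):=\bigcup_k\ \Lim_{\Spec S\to Y}\Mod_{\ge k}(S\ten_RA)
\]
be the $\infty$-category of homologically bounded below quasi-coherent complexes on $Y_A$. For $\sE\in\cQ_Y(A)$ and an $A$-module $N$, put
\[
e^j_{\sE}(N):=\Ext^j_{Y_A}(\sE,\sE\ten_AN).
\]
\end{definition}

For a map $A\to B$ and a $B$-module $N$, adjunction gives
\begin{equation}\label{bc}
e^j_{\sE}(N)\cong e^j_{\sE_B}(N).
\end{equation}

\begin{proposition}\label{sheafdef}
The functor $\cQ_Y$ is inf-cartesian, and $F:=\cW\cQ_Y$ is a homogeneous \'etale hypersheaf with $\DD^j_{\sE}(F,N)\cong e^{j+1}_{\sE}(N)$.
\end{proposition}

\begin{proof}
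Each functor $A\mapsto\Mod_{\ge k}(S\ten_RA)$ is an inf-cartesian hypersheaf, by Proposition \ref{milnor} and (G1). Both properties pass to the limit over $S$. They then pass to the union over $k$, because a bound can be checked on a finite \'etale subcover.

The space of endomorphisms of $\sE_{A\oplus N[1]}$ is $\Map(\sE,\sE\oplus(\sE\ten_AN[1]))$, so Proposition \ref{formal}(2) gives $T_{\sE}(F,N)\simeq\Map(\sE,\sE\ten_AN[1])$. This computes $\DD^j_{\sE}$, and homogeneity follows from \eqref{bc} and Proposition \ref{formal}(3).
\end{proof}

\begin{theorem}\label{sheafthm}
Let $\cM\subset\pi^0\cW\cQ_Y$ be an open $n$-truncated subfunctor with the following properties.
\begin{enumerate}
\item[(0)] $\cM$ is local for the \'etale topology.
\item[(1)] For $A$ finitely generated, $\sE\in\cM(A)$ and $j\ne1$, the functor $e^j_{\sE}$ preserves filtered colimits of discrete $A$-modules.
\item[(2)] For $A$ a finitely generated domain and $\sE\in\cM(A)$, each $e^j_{\sE}(A)$ is a finite $A$-module.
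\item[(3)] $\pi_0\cM$ preserves filtered colimits.
\item[(4)] For every discrete complete Noetherian local ring $(A,\m)$, the map $\pi_0\cM(A)\to\Lim_r\pi_0\cM(A/\m^r)$ is bijective, and so is the map $e^j_{\sE}(A)\to\Lim_re^j_{\sE}(A/\m^r)$ for all $\sE\in\cM(A)$ and $j\le0$. Here the limits are the ordinary ones, of sets and of groups.
\end{enumerate}
Then $\tilde\cM$ is represented by a geometric derived $n$-stack.
\end{theorem}

\begin{proof}
By Propositions \ref{sheafdef} and \ref{crit}, we need only show that $\cM$ preserves filtered colimits and satisfies condition (e) of Theorem \ref{rep}. For $\sE\in\cM(A)$ and a discrete $A$-algebra $B$, we have
\begin{equation}\label{pi}
\pi_1(\cM(B),\sE_B)=e^0_{\sE}(B)^\times,\qquad
\pi_i(\cM(B),\sE_B)=e^{1-i}_{\sE}(B)\quad(i\ge2).
\end{equation}
By (3), $\sE$ comes from a point of $\cM$ over a finitely generated subring of $A$. By (1) and \eqref{bc}, the groups \eqref{pi} therefore preserve filtered colimits in $B$. Together with (3), this shows that $\cM$ preserves filtered colimits.

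Now let $(A,\m)$ be as in (4), with residue field $\kappa$, and take $\sE\in\cM(A)$. By (3), $\sE_\kappa$ comes from some $\sE_0\in\cM(A_0)$ with $A_0\subset\kappa$ finitely generated. The ring $A_0$ is a domain, and $\kappa$ is flat over it, hence a filtered colimit of finite free $A_0$-modules. For $j\le0$, (1) and \eqref{bc} thus give
\[
e^j_{\sE}(\kappa)\cong e^j_{\sE_0}(A_0)\ten_{A_0}\kappa,
\]
which is finite-dimensional by (2). As $e^j_{\sE}$ is half exact, each $e^j_{\sE}(A/\m^r)$ has finite length. The tower of these modules therefore satisfies the Mittag-Leffler condition.

So does the tower of unit groups $e^0_{\sE}(A/\m^r)^\times$. Indeed, by Proposition \ref{formal}(1), any lift of a unit along a transition map is again a unit.

Hence $\Lim^1_r\pi_i(\cM(A/\m^r),\sE)$ is trivial for all $i\ge1$. Put $L:=\Lim_r\cM(A/\m^r)$. The Milnor sequence \cite[Proposition VI.2.15]{sht} shows that
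\[
\pi_i(L,\sE)\cong\Lim_r\pi_i(\cM(A/\m^r),\sE)\qquad(i\ge1),
\]
and that no other component of $L$ has the same image as $\sE$ in $\Lim_r\pi_0\cM(A/\m^r)$. This holds for every $\sE\in\cM(A)$. By (4) and \eqref{pi}, the map $\cM(A)\to L$ is then bijective on components and on all homotopy groups, as required.
\end{proof}

\begin{remark}
For $Y$ strongly quasi-compact, this is \cite[Theorem 4.12]{dmsch}. There $\tilde\cM(A)$ consists of all quasi-coherent complexes on $Y_A$ whose restriction to $\pi_0A$ lies in $\cM$, with no boundedness imposed. This gives the same functor on $d\cN^\flat_R$. For such $A$, the map $A\to\pi_0A$ is a finite composite of square-zero extensions, so these complexes are bounded below by Lemma \ref{nak}(1).
\end{remark}

\end{document}
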